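\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}

\title[Killing versus catastrophes by telescoping]{Killing versus catastrophes in birth-death processes:\\ a proof by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Baake, Cordero, Di Gaspero and Wakolbinger expresses the absorption probabilities of a birth-death process with killing through the stationary tail of a birth-death process with catastrophes, and vice versa. We obtain both directions at once from a single telescoping sum. The proof uses only a first-step equation and the balance of probability fluxes, and it needs only one of the two original hypotheses on the rates. We also show that the process with catastrophes can explode under those hypotheses, and that the theorem then holds for its natural continuation.
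\end{abstract}

\maketitle

\noindent\emph{keywords:} birth-death processes; killing; catastrophes; absorption and stationary probabilities; explosion; ancestral selection graph.

\tableofcontents

\section{Introduction and main result}

Sudden large losses can be built into a birth-death process in two ways. \emph{Killing} sends the process to a cemetery state, whereas a \emph{catastrophe} reduces it to a smaller size, from which it carries on. Baake, Cordero, Di Gaspero and Wakolbinger \cite{BCDW} found that, for suitably matched rates, the absorption probabilities of a process of the first kind and the equilibrium of a process of the second kind are linked by explicit formulae. The purpose of this note is a short and elementary proof of their theorem.

We keep the notation of \cite{BCDW}. Let $\N_\infty\coloneqq\N\cup\{\infty\}$, let $[m:n]$ be the set of integers $i$ with $m\le i\le n$, and put $[n]\coloneqq[1:n]$ and $[n]_0\coloneqq[0:n]$. Fix $N\in\N_\infty$ with $N\ge2$, where $\infty-k=\infty$. The parameters are positive numbers $\kappa$, $(\lambda_i)_{i\in[N-1]}$ and $(\mu_i)_{i\in[N]}$.

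The \emph{birth-death process with killing} $X$ is the minimal continuous-time Markov chain on $[N]_0\cup\{\Delta\}$ whose non-zero jump rates are
\begin{equation}\label{X_rates}
\begin{aligned}
q_X(i,i+1)&=i\lambda_i, &\quad& i\in[N-1],\\
q_X(i,i-1)&=i\mu_i,\qquad q_X(i,\Delta)=i\kappa, && i\in[N].
\end{aligned}
\end{equation}
The \emph{birth-death process with catastrophes} $Z$ lives on $[N-1]$, and its non-zero jump rates are
\begin{equation}\label{Z_rates}
\begin{aligned}
q_Z(i,i+1)&=i\lambda_{i+1}, &\quad& i\in[N-2],\\
q_Z(i,j)&=\kappa+(i-1)\mu_{i+1}\mathbf 1_{\{j=i-1\}}, && i\in[2:N-1],\ j\in[i-1].
\end{aligned}
\end{equation}
We write $Q$ for the generator matrix of $Z$; it is irreducible.

\begin{definition}[{\cite[Def.~1.1]{BCDW}}]
The processes $X$ and $Z$ are \emph{paired} if \eqref{X_rates} and \eqref{Z_rates} hold with common parameters.
\end{definition}

On the side of $X$, the quantities of interest are
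\[
b_i\coloneqq\P(X\text{ absorbs in }0\mid X_0=i),\qquad i\in[N]_0.
\]
They are positive because all $\mu_i$ are, and non-increasing because every path from $i+1$ to $0$ visits $i$. On the side of $Z$, an \emph{equilibrium distribution} is a probability vector $w=(w_i)_{i\in[N-1]}$ with $wQ=0$. Its \emph{tail probabilities} are
\[
a_i\coloneqq\sum_{j>i}w_j,\qquad i\in[N-1]_0.
\]
Recall that, for an irreducible and non-explosive chain, a probability vector $w$ is stationary if and only if $wQ=0$, and it is then the limit law from every initial state \cite[Sects.~3.5 and 3.6]{Norris}.

The link between $a$ and $b$ was first noticed in population genetics. There, $X$ and $Z$ count the lines of the killed ancestral selection graph \cite{BW} and of the pruned lookdown ancestral selection graph \cite{LKBW}. As recounted in \cite{BCDW}, relation \eqref{B} below was derived analytically in that setting, by Taylor \cite{Taylor} for $i=1$ and by Baake, Cordero and Di Gaspero \cite{BCD} for all $i$. Relation \eqref{A} and the extension to general rates are due to \cite{BCDW}, which contains the only proof of the general theorem known to us.

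\subsection{Main result}

\begin{theorem}\label{thm}
Let $X$ and $Z$ be paired. If $N=\infty$, assume that
\begin{equation}\label{cond}
\sum_{i=1}^\infty\frac1{\lambda_i}=\infty .
\end{equation}
\begin{itemize}
\item[\bf A.] The process $Z$ has exactly one equilibrium distribution, and
\begin{equation}\label{A}
\frac{b_i}{b_2}=\frac{a_{i-2}-a_{i-1}}{a_0-a_1}\prod_{j=1}^{i-2}\frac{\mu_{j+2}}{\lambda_{j+1}},\qquad i\in[2:N].
\end{equation}
\item[\bf B.] Conversely,
\begin{equation}\label{B}
a_i=\frac{b_{i+1}-b_{i+2}}{b_1-b_2}\prod_{j=1}^{i}\frac{\lambda_{j+1}}{\mu_{j+1}},\qquad i\in[N-2]_0 .
\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Thm.~1.2]{BCDW} without its additional hypothesis $\sum_i1/\mu_i=\infty$.

One point needs care when $N=\infty$. It is stated in \cite{BCDW} that \eqref{cond} rules out explosion of $Z$, but this fails even under both hypotheses (Example~\ref{ex}). If $Z$ explodes, a stationary law in the dynamical sense can exist only after the process has been continued beyond the explosion. Proposition~\ref{prop:cont} shows that the distribution in Theorem~\ref{thm} is the stationary and limit law of the natural continuation. So the theorem keeps its dynamical meaning for all parameters that satisfy \eqref{cond}.

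\subsection{Outline of the paper}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm}. In \cite{BCDW}, Part~A rests on three families of auxiliary chains and a Feynman--Kac relation for chains with reset and rebirth. Part~B is then deduced through two Siegmund dualities and an application of Part~A to a new pair of processes. That route is designed to explain the formulae probabilistically. Ours is a direct calculation, and in this respect it is closer to \cite{Taylor,BCD}. We rescale the first-step equation for $b$ so that it telescopes. The terms of the resulting sum are, up to normalisation, the equilibrium weights of $Z$, which gives Part~A. Its remainders are the tails, which gives Part~B.

The two tools are known. The flux balance \eqref{cut} also appears in the proof of \cite[Lemma~2.2]{BCDW}; see \cite{LKBW} for the genetic case. Splitting a three-term recursion into two first-order ones, by weighting differences with products of birth-to-death ratios, is classical \cite{KM,Feller}; see \cite{AD} for a recent study of such factorisations.

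Section~\ref{sec:expl} deals with explosion and is not needed when $Z$ is non-explosive. Section~\ref{sec:app} specialises the result to ancestral selection graphs.

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

For finite $N$, put $\lambda_N\coloneqq0$ and $b_{N+1}\coloneqq0$. Define
\[
\rho_i\coloneqq\prod_{j=1}^i\frac{\lambda_{j+1}}{\mu_{j+1}},\qquad
c_i\coloneqq\rho_i\,(b_{i+1}-b_{i+2})\ge0,\qquad i\in[N-1]_0,
\]
where $\rho_0=1$, and
\[
v_i\coloneqq\frac{\kappa\,\rho_{i-1}}{\mu_{i+1}}\,b_{i+1}>0,\qquad i\in[N-1].
\]
Both parts of the theorem are contained in the following

\begin{proposition}\label{prop}
Under the assumptions of Theorem~\ref{thm}, we have $c_0>0$, and $Z$ has exactly one equilibrium distribution. Its weights and tails are
\[
w_i=\frac{v_i}{c_0},\quad i\in[N-1],\qquad\text{and}\qquad a_i=\frac{c_i}{c_0},\quad i\in[N-1]_0 .
\]
\end{proposition}

Indeed, the formula for the tails is \eqref{B}. The formula for the weights gives
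\[
\frac{a_{i-2}-a_{i-1}}{a_0-a_1}=\frac{v_{i-1}}{v_1}
=\frac{b_i}{b_2}\,\frac{\mu_2\,\rho_{i-2}}{\mu_i}
=\frac{b_i}{b_2}\prod_{j=1}^{i-2}\frac{\lambda_{j+1}}{\mu_{j+2}},\qquad i\in[2:N],
\]
which is \eqref{A}. To prove the proposition, we first rewrite the equation $wQ=0$.

\begin{lemma}\label{lem}
A probability vector $w$ on $[N-1]$ with tails $a$ satisfies $wQ=0$ if and only if
\begin{equation}\label{cut}
\lambda_{i+1}w_i=\mu_{i+2}w_{i+1}+\kappa a_i,\qquad i\in[N-2].
\end{equation}
There is at most one such vector.
\end{lemma}

\begin{proof}
Let $i\in[N-2]$. The set $[i]$ is left only by a birth in state $i$. It is entered by a death in state $i+1$, and by catastrophes, which lead into it at total rate $i\kappa$ from every state above $i$. Hence
\[
\sum_{j\in[i]}(wQ)_j=i\,\bigl(\mu_{i+2}w_{i+1}+\kappa a_i-\lambda_{i+1}w_i\bigr).
\]
For finite $N$, the sum over all $j\in[N-1]$ is zero in any case. This proves the equivalence.

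Now let $d$ be the difference of the tail sequences of two solutions. Then $d_0=0$, and inserting $w_i=a_{i-1}-a_i$ into \eqref{cut} yields\footnote{In \cite[Cor.~5.2]{BCDW}, the recursion for the tails is printed with $\lambda_i,\mu_{i+1}$ in place of $\lambda_{i+1},\mu_{i+2}$. The latter are the indices that belong to the rates \eqref{Z_rates}.}
\begin{equation}\label{diff}
\mu_{i+2}(d_{i+1}-d_i)=\lambda_{i+1}(d_i-d_{i-1})+\kappa d_i,\qquad i\in[N-2].
\end{equation}
By induction, $d$ is non-decreasing if $d_1\ge0$ and non-increasing if $d_1\le0$. Since $d_{N-1}=0$ for finite $N$, and $d_i\to0$ for $N=\infty$, it follows that $d=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Conditioning on the first jump of $X$ from state $i+1$ gives
\[
\mu_{i+1}(b_i-b_{i+1})=\lambda_{i+1}(b_{i+1}-b_{i+2})+\kappa b_{i+1},\qquad i\in[N-1].
\]
After multiplication by $\rho_{i-1}/\mu_{i+1}$, this reads
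\begin{equation}\label{tele}
c_{i-1}=c_i+v_i,\qquad i\in[N-1].
\end{equation}
By definition, $\lambda_{i+1}v_i=\kappa\rho_ib_{i+1}$ and $\mu_{i+2}v_{i+1}=\kappa\rho_ib_{i+2}$, so that
\begin{equation}\label{vcut}
\lambda_{i+1}v_i=\mu_{i+2}v_{i+1}+\kappa c_i,\qquad i\in[N-2].
\end{equation}

If $N$ is finite, then $c_{N-1}=0$, because $\lambda_N=0$. If $N=\infty$, then \eqref{tele} shows that $c_i$ decreases to a limit $c_\infty\ge0$, and \eqref{tele} and \eqref{vcut} give
\[
c_0\ \ge\ \sum_{i\ge1}v_i\ \ge\ \kappa\,c_\infty\sum_{i\ge1}\frac1{\lambda_{i+1}} .
\]
So $c_\infty=0$ by \eqref{cond}. In both cases, \eqref{tele} telescopes to
\[
c_i=\sum_{j>i}v_j,\qquad i\in[N-1]_0 .
\]
Thus $c_0>0$, and $v/c_0$ is a probability vector with tails $c/c_0$. By \eqref{vcut} and Lemma~\ref{lem}, it is the unique equilibrium distribution.
\end{proof}

This completes the proof of Theorem~\ref{thm}.

\begin{remark}
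Condition \eqref{cond} cannot simply be omitted. Suppose that $N=\infty$, $\sum_i1/\lambda_i<\infty$, and $\lambda_i\ge2\mu_i$ for all $i$. Comparison with a random walk that steps down with probability $1/3$ gives $b_{i+2}\le b_{i+1}/2$. Hence $v_i\le2\kappa c_i/\lambda_{i+1}$, and \eqref{tele} implies $c_{i-1}\le(1+2\kappa/\lambda_{i+1})\,c_i$. The right-hand side of \eqref{B} is therefore bounded away from $0$ and is not the tail of a distribution on $\N$.
\end{remark}

\section{Explosion and continuation}\label{sec:expl}

Throughout this section, $N=\infty$. It is classical that a probability solution of $wQ=0$ need not be stationary for the minimal chain \cite{Miller}; see \cite{Pollett} for invariant measures of non-minimal chains. The following example shows that the distinction matters under the hypotheses of \cite{BCDW}.

\begin{example}\label{ex}
Let $\lambda_i=4i$ and $\mu_i=\kappa=1$, so that $\sum_i1/\lambda_i=\sum_i1/\mu_i=\infty$. The function $f(i)\coloneqq\sum_{j\ge i}j^{-3/2}$ takes values in $(0,3)$, and
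\[
Qf(i)=-\frac{4(i+1)}{\sqrt i}+\frac1{\sqrt{i-1}}+\sum_{j=1}^{i-1}\frac1{\sqrt j}
\ \le\ -4\sqrt i+1+2\sqrt i\ \le\ -1,\qquad i\in\N,
\]
where the term $1/\sqrt{i-1}$ is absent for $i=1$. Start $Z$ in $k$, and let $T_n$ be the hitting time of $n>k$. The chain stopped at $T_n$ has finitely many states, and Dynkin's formula gives $\E_k[T_n\wedge t]\le f(k)$. Letting $t\to\infty$ and then $n\to\infty$, we obtain $\E_k[\sup_nT_n]<3$. So $Z$ explodes almost surely.
\end{example}

We continue $Z$ as the increasing limit of its truncations. The coupling is the graphical construction of Clifford and Sudbury \cite{CS}, as set up for $Z$ in \cite[Sect.~4.2]{BCDW}. For truncations of monotone chains in general, see \cite{GS}.

Attach three Poisson clocks to each $i\in\N$, all independent, with rates $i\lambda_{i+1}$, $i\mu_{i+2}$ and $\kappa$. The first moves state $i$ to $i+1$, the second moves $i+1$ to $i$, and the third moves every state above $i$ to $i$. All other states stay fixed, so each clock acts by a non-decreasing map. Following all clocks from an initial state $k$ produces $Z$ up to its explosion time. For $n\ge\max\{k,2\}$, following only the clocks with $i<n$ produces a chain $Z^{(n)}$ on $[n]$, whose rates are \eqref{Z_rates} with $N=n+1$.

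The clocks with $i<n$ preserve the inequality $Z^{(n)}\le Z^{(n+1)}$. So do those with $i=n$, since they move $Z^{(n+1)}$ only within $\{n,n+1\}$. Hence
\[
\widehat Z_t\coloneqq\lim_{n\to\infty}Z^{(n)}_t\in\N_\infty
\]
exists. If $t$ is smaller than the explosion time, then $Z$ is bounded on $[0,t]$, and so $\widehat Z_t=Z_t$. In particular, $\widehat Z=Z$ if $Z$ does not explode.

\begin{proposition}\label{prop:cont}
Assume \eqref{cond}, and let $w$ be the equilibrium distribution of Theorem~\ref{thm}. Then $\widehat Z_t<\infty$ almost surely for each $t\ge0$, and $\widehat Z$ is a Markov chain whose transition matrices $p_t$ satisfy
\[
wp_t=w\qquad\text{and}\qquad|p_t(k,j)-w_j|\le e^{-\kappa t},\qquad j,k\in\N,\ t\ge0 .
\]
\end{proposition}

\begin{proof}
Let $p^{(n)}_t$, $w^{(n)}$ and $a^{(n)}$ be the transition matrices, the stationary law and the stationary tails of $Z^{(n)}$. By Lemma~\ref{lem}, the difference $d\coloneqq a-a^{(n)}$ satisfies the recursion in \eqref{diff} for $i\in[n-1]$. It is therefore monotone on $[n]_0$, with $d_0=0$ and $d_n=a_n$. Thus $0\le a_i-a^{(n)}_i\le a_n$ for $i\in[n]_0$, and $w^{(n)}\to w$ pointwise.

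Stationarity of $w^{(n)}$ gives $w^{(n)}_k\,\P_k(Z^{(n)}_t>i)\le a_i^{(n)}$. Letting $n\to\infty$ and recalling that $w_k>0$, we get
\[
\P_k(\widehat Z_t>i)\le\frac{a_i}{w_k}\xrightarrow{\ i\to\infty\ }0 .
\]
So, for each $t$, almost surely $\widehat Z_t$ is finite and equals $Z^{(n)}_t$ for all large $n$. The product formula for the finite-dimensional distributions of $Z^{(n)}$ therefore passes to the limit. Hence $\widehat Z$ is Markov, with stochastic transition matrices $p_t=\lim_np^{(n)}_t$.

Fatou's lemma turns $w^{(n)}p^{(n)}_t=w^{(n)}$ into $wp_t\le w$. Equality holds because both sides have mass one. Finally, the third clock at $i=1$ sends all states to $1$, so the paths from any two initial states agree once it has rung. This gives $|p_t(k,j)-p_t(\ell,j)|\le e^{-\kappa t}$, and averaging over $\ell$ with weights $w_\ell$ proves the last claim.
\end{proof}

\section{An application}\label{sec:app}

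Let $N=\infty$ and
\[
\lambda_i=\sigma,\qquad\mu_i=i-1+\vartheta\nu_1,\qquad\kappa=\vartheta\nu_0,
\]
where $\sigma,\vartheta,\nu_0,\nu_1>0$ and $\nu_0+\nu_1=1$. Then $X$ and $Z$ are the line-counting processes of the killed and of the pruned lookdown ancestral selection graph of the Wright--Fisher diffusion. Condition \eqref{cond} holds, and $Z$ does not explode, since it is dominated by a Yule process. Moreover, $b_i=\E[Y^i]$, where $Y$ follows Wright's distribution, with density proportional to $e^{-\sigma y}y^{\vartheta\nu_1-1}(1-y)^{\vartheta\nu_0-1}$ on $(0,1)$; see \cite{BW}. Proposition~\ref{prop} thus yields \cite[Cor.~6.1]{BCDW} in the following normalised form.

\begin{corollary}
The stationary number of lines in the pruned lookdown ancestral selection graph has weights and tails
\[
w_i=\frac{\vartheta\nu_0\,\sigma^{i-1}}{\prod_{j=1}^i(j+\vartheta\nu_1)}\,\frac{\E[Y^{i+1}]}{\E[Y(1-Y)]},
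\qquad
a_i=\frac{\sigma^{i}}{\prod_{j=1}^i(j+\vartheta\nu_1)}\,\frac{\E[Y^{i+1}(1-Y)]}{\E[Y(1-Y)]},
\]
for $i\ge1$ and $i\ge0$, respectively.
\end{corollary}

\end{document}
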